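\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\nxt}{next}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Dimensionality and the Tight Distortion of STV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the metric distortion of the single transferable vote (STV), up to absolute constants, as a function of the number of candidates $m$ and the dimension $d$. First, we prove that the distortion is $O(d)$ when the doubling dimension is $d$. This confirms a conjecture of Anagnostides, Fotakis, and Patsilinakos (AAAI '22), whose bound was $O(d \log\log m)$, and it requires only the voters to be low-dimensional. Second, we construct instances in the Euclidean space $\R^d$ with distortion $\Omega(\min\{d,\log m\})$. The worst-case distortion is therefore $\Theta(\min\{d,\log m\})$ for all $d$ and $m$, in doubling and in Euclidean spaces. In general metrics it is $\Theta(\log m)$, which closes the gap between $\Omega(\sqrt{\log m})$ and $O(\log m)$ left by Skowron and Elkind (AAAI '17). Finally, if only the candidates have doubling dimension $d$, we show that the answer changes to $\Theta(\min\{d\log(2d),\log m\})$.
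\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A ballot records how a voter orders the alternatives, but not how much is at stake for her. \emph{Distortion}, a notion due to Procaccia and Rosenschein \cite{PR06}, measures the welfare that a voting rule can lose for this reason. In the metric version, introduced by Anshelevich, Bhardwaj, and Postl \cite{ABP15}, a voter's cost for a candidate is their distance in a metric space, and the total cost of the winner is compared with that of the best candidate.

Our subject is the single-winner version of the \emph{single transferable vote} (STV), also called instant-runoff voting. This rule repeatedly removes a candidate with the fewest first places among those still in the race, until one remains. It is one of the few ranked rules in wide use in political elections, but the order of its distortion has not been known. For $m$ candidates, Skowron and Elkind \cite{SE17} proved an upper bound of $O(\log m)$ and a lower bound of $\Omega(\sqrt{\log m})$.

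\begin{question}\label{q:general}
How fast does the distortion of STV grow with the number of candidates?
\end{question}

Skowron and Elkind also asked about Euclidean spaces of small dimension, the usual setting of spatial voting theory. Anagnostides, Fotakis, and Patsilinakos \cite{AFP21} proved an upper bound of $O(d\log\log m)$ for all metrics of doubling dimension $d$, together with a lower bound of $\Omega(\sqrt d)$. They conjectured that the upper bound can be reduced to $O(d)$ \cite[Conjecture 1.4]{AFP21}, and verified this on the line. Already in the plane, their results leave open whether the distortion is bounded.

\begin{question}\label{q:dimension}
Is the distortion of STV bounded in terms of the dimension alone? If so, what is the right bound, and does Euclidean geometry allow a better one?
\end{question}

We answer both questions. Table~\ref{tab:results} compares our bounds with the earlier ones.

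\begin{table}[ht]
\centering
\small
\begin{tabular}{||l c c c||}
\hline
Setting & Earlier lower & Earlier upper & This paper \\
\hline\hline
General metrics & $\Omega(\sqrt{\log m})$ & $O(\log m)$ & $\Theta(\log m)$ \\
\hline
Doubling dimension $d$ & $\Omega(\sqrt d)$ & $O(d\log\log m)$ & $\Theta(\min\{d,\log m\})$ \\
\hline
Euclidean space $\R^d$ & $\Omega(1)$ & $O(d\log\log m)$ & $\Theta(\min\{d,\log m\})$ \\
\hline
Candidates of dimension $d$ & $\Omega(\sqrt d)$ & $O(\log m)$ & $\Theta(\min\{d\log(2d),\log m\})$ \\
\hline
\end{tabular}
\medskip
\caption{The worst-case distortion of STV. The earlier bounds are from \cite{SE17,AFP21}; the entries $\Omega(\sqrt d)$ assume that $m$ is large enough.}
\label{tab:results}
\end{table}

\subsection{Overview of Results}
We use the same notion of dimension as \cite{AFP21}.

\begin{definition}[Doubling Dimension]
The \emph{doubling constant} of a metric space is the smallest integer $\lambda\ge2$ such that, for every $r>0$, each open ball of radius $2r$ is contained in a union of at most $\lambda$ open balls of radius $r$. Its \emph{doubling dimension} is $\log_2\lambda$.
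\end{definition}

Let $\M$ be the metric space formed by the voters and the candidates. Let $\M_V$ and $\M_C$ be the subspaces formed by the voters and by the candidates, respectively. Our first result proves the conjecture under a weaker hypothesis.

\begin{theorem}\label{thm:upper}
If $\M_V$ has doubling dimension $d_V$, then the distortion of STV is at most $150\,d_V+186$. In particular, if $\M$ has doubling dimension $d$, then the distortion is $O(d)$.
\end{theorem}

The linear dependence cannot be improved, even in Euclidean space.

\begin{theorem}\label{thm:euclid}
For all integers $d\ge1$ and $m\ge2$, there is an instance in the Euclidean space $\R^d$, with at most $m$ candidates, on which STV has a unique winner and distortion $\Omega(\min\{d,\log m\})$.
\end{theorem}

Together, the two theorems settle Questions~\ref{q:general} and~\ref{q:dimension}.

\begin{corollary}\label{cor:tight}
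Let $d\ge1$ and $m\ge2$. With at most $m$ candidates, the worst-case distortion of STV is $\Theta(\min\{d,\log m\})$, both over metrics of doubling dimension at most $d$ and over the Euclidean space $\R^d$. Over all metrics it is $\Theta(\log m)$.
\end{corollary}

The lower bound of \cite{AFP21} is stated in terms of $\M_C$, so one may ask whether Theorem~\ref{thm:upper} holds with $\M_C$ in place of $\M_V$. It fails by exactly a logarithmic factor.

\begin{theorem}\label{thm:candidates}
Let $d\ge1$ and $m\ge2$. Over instances with at most $m$ candidates in which $\M_C$ has doubling dimension at most $d$, the worst-case distortion of STV is $\Theta(\min\{d\log(2d),\log m\})$.
\end{theorem}

All implied constants are absolute, and we have not tried to optimize them. On the line, the bound of $15$ from \cite{AFP21} remains better than ours.

\medskip
\textit{High-Level Intuition.} For the upper bound we follow the average distance from the voters near the optimum to their current favorites. When $k$ candidates remain, at most a $1/k$ fraction of the voters move. A voter who moves loses at most twice her distance to any voter who does not. Both observations are from \cite{AFP21}, where they are combined with a covering at a single scale. We apply them at all scales at once, as in the chaining method \cite{Dud67}. After a constant fraction of the voters is discarded, the loss per move is at most about $k^{-1/(d+1)}$ times the optimal average cost, and $\sum_k k^{-1-1/(d+1)}=O(d)$.

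For the lower bounds we borrow from \cite{SE17} the idea of levels of candidates that are eliminated from the inside out. The difficulty is to keep the outer levels alive until their turn. In the tree of \cite{SE17,AFP21}, each level has its own resident voters. Distant voters must be rare, so the branching has to grow, and $h$ levels use $2^{\Theta(h^2)}$ candidates. We \emph{reuse} voters instead: some voters stay close to the optimum but support only every $p$-th level. Each time their candidate is eliminated, they jump ahead and sustain a later level. Then $2^{O(h)}$ candidates suffice. To realize this in Euclidean space we need $h$ partitions of one point set, of very different sizes, each linearly separable with a constant margin. We obtain them from algebraic-geometry codes.

\subsection{Related Work}

No deterministic rule has metric distortion below $3$ \cite{ABP15}. This value was attained by Gkatzelis, Halpern, and Shah \cite{GHS20}, and then with a simpler rule by Kizilkaya and Kempe \cite{KK22}. The survey \cite{AFSV21} covers the earlier literature.

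The closest works to ours are \cite{SE17} and \cite{AFP21}, and we know of no later improvement to their asymptotic bounds for STV. The coordination dynamics of \cite{AFP21}, a separate contribution of that paper, were recently revisited by Frank and Peters \cite{FP26}, who reduced the distortion bound from $11$ to $5$. Tomlinson, Ugander, and Kleinberg \cite{TUK25} study instant-runoff voting in metric spaces through exclusion zones rather than social cost.

The codes that we use go back to Goppa \cite{Gop81} and to Tsfasman, Vl\u{a}du\c{t}, and Zink \cite{TVZ82}, and we take the curves from Garcia and Stichtenoth \cite{GS96}. What matters for us is that these codes behave well under coordinatewise multiplication over a fixed alphabet. The same feature has been exploited, for example, in secret sharing \cite{CC06}.

\section{Preliminaries}

An \emph{instance} consists of a set $V$ of $n$ voters and a set $C$ of $m$ candidates, each located at a point of a metric space. Several of them may share a point, and $(\M,\dist)$ is the space of occupied points. Every voter ranks the candidates by nondecreasing distance, with ties resolved arbitrarily. The \emph{social cost} of $c\in C$ is $\SC(c):=\sum_{i\in V}\dist(i,c)$. For $A\subseteq C$ we put $\dist(i,A):=\min_{c\in A}\dist(i,c)$.

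In STV all candidates are initially \emph{active}. In each round every voter \emph{supports} her highest-ranked active candidate, and an active candidate with the fewest supporters is eliminated. As in \cite{SE17,AFP21}, a \emph{winner} is a candidate who is the last one active for some way of breaking ties. The \emph{distortion} of STV on the instance is the maximum of $\SC(w)/\min_{c}\SC(c)$ over the winners $w$. We assume that $\min_c\SC(c)>0$; otherwise all voters share a point with a candidate, and every winner has cost $0$.

We write $\log$ for the binary logarithm and $\ln$ for the natural one. We need the following standard facts.

\begin{lemma}\label{lem:cover}
Consider a metric space with doubling constant $\lambda$.
\begin{enumerate}
\item For every integer $j\ge0$, a ball of radius $r$ is covered by at most $\lambda^j$ balls of radius $2^{-j}r$.
\item Every subspace has doubling constant at most $\lambda^2$.
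\item If the space is a finite subset of the Euclidean space $\R^d$, then $\lambda\le5^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by induction. For (2), cover a ball of radius $2r$ by $\lambda^2$ balls of radius $r/2$. Each of these that meets the subspace lies in a ball of radius $r$ centered in the subspace. For (3), take a maximal set of points at pairwise distances at least $r$ in a ball of radius $2r$. The balls of radius $r$ around them cover that ball. The Euclidean balls of radius $r/2$ around them are disjoint and lie in a ball of radius $5r/2$, so there are at most $5^d$ of them.
\end{proof}

\section{STV in Doubling Metrics}

\subsection{STV in General Metrics}
We begin with an estimate that holds in every metric space. It refines the averaging argument of \cite{AFP21}, and all our upper bounds follow from it.

Fix an execution of STV with winner $w$, and let $x$ minimize the social cost. Put
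\[
r:=\frac{3\SC(x)}{n},\qquad B:=\{i\in V:\dist(i,x)<r\},\qquad \Lambda:=\frac{\dist(x,w)}{r}.
\]
Markov's inequality gives $|B|\ge2n/3$. Since $\SC(w)\le\SC(x)+n\dist(x,w)$, we have
\begin{equation}\label{eq:ratio}
\frac{\SC(w)}{\SC(x)}\le1+3\Lambda .
\end{equation}

We index the rounds by the number of active candidates. Thus $C=A_m\supset\dots\supset A_1=\{w\}$ are the active sets, with $|A_k|=k$. For $2\le k\le m$, let $a_k$ be the candidate eliminated from $A_k$, and let $V_k$ be its set of supporters at that moment. By the definition of STV, $|V_k|\le n/k$. The \emph{loss} of voter $i$ in this round is
\[
\delta_k(i):=\dist(i,A_{k-1})-\dist(i,A_k)\ge0,
\]
and it is zero unless $i\in V_k$.

\begin{lemma}\label{lem:loss}
For $2\le k\le m$ and every voter $i$:
\begin{enumerate}
\item $\delta_k(i)\le2\dist(i,i')$ for every voter $i'\notin V_k$;
\item $\delta_k(i)\le4r$ if $i\in B$;
\item $\delta_k(i)\le\dist(a_k,c)$ for every $c\in A_{k-1}$.
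\end{enumerate}
\end{lemma}

\begin{proof}
If $i'\notin V_k$, then $\dist(i',A_{k-1})=\dist(i',A_k)$. Hence
\[
\dist(i,A_{k-1})\le\dist(i,i')+\dist(i',A_k)\le2\dist(i,i')+\dist(i,A_k),
\]
which is (1). Since $|V_k|\le n/2<|B|$, we can choose $i'$ in $B$, and (2) follows. For (3) we may assume $i\in V_k$, and then $\delta_k(i)\le\dist(i,c)-\dist(i,a_k)\le\dist(a_k,c)$.
\end{proof}

\begin{lemma}\label{lem:scales}
Let $S\subseteq B$ satisfy $|S|\ge n/3$. For $j\ge1$, let $N_j$ be the number of rounds in which some voter of $S$ has loss greater than $4r2^{-j}$. Then
\[
\Lambda\le2+24\sum_{j\ge1}2^{-j}\ln(1+N_j).
\]
\end{lemma}

\begin{proof}
Let $\Delta_k:=\max_{i\in S}\delta_k(i)$. For $i\in S$, the losses telescope to give
\[
\dist(x,w)\le\dist(x,i)+\dist(i,C)+\sum_{k=2}^m\delta_k(i)\le2r+\sum_{k=2}^m\delta_k(i).
\]
We average over $S$. At most $n/k\le3|S|/k$ voters have a positive loss in round $k$, so
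\[
\dist(x,w)\le2r+3\sum_{k=2}^m\frac{\Delta_k}{k}.
\]
By Lemma~\ref{lem:loss}(2), every positive $\Delta_k$ lies in $(4r2^{-j},8r2^{-j}]$ for exactly one $j\ge1$. At most $N_j$ indices $k\ge2$ correspond to a given $j$, and their reciprocals sum to at most $\sum_{k=2}^{N_j+1}1/k\le\ln(1+N_j)$. Thus $\sum_k\Delta_k/k\le8r\sum_{j\ge1}2^{-j}\ln(1+N_j)$.
\end{proof}

Taking $S=B$ and using $N_j\le m-1$, we recover the logarithmic bound of \cite{SE17}:
\begin{equation}\label{eq:logm}
\frac{\SC(w)}{\SC(x)}\le7+72\ln m .
\end{equation}

\subsection{Main Result}
We now choose $S$ so that its members have many close neighbors at every scale.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\lambda=2^{d_V}$. The voters of $B$ lie in a ball of $\M_V$ of radius $2r$, centered at any one of them. By Lemma~\ref{lem:cover}(1), for each $j\ge1$ we can partition $B$ into at most $\lambda^{j+1}$ \emph{clusters of scale $j$}, each of diameter at most $2r2^{-j}$. Put
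\[
M_j:=3\cdot2^j\lambda^{j+1},
\]
and call a cluster of scale $j$ \emph{light} if it has at most $n/M_j$ voters. Let $S$ consist of the voters of $B$ that lie in no light cluster of any scale. Then
\[
|S|\ge\frac{2n}{3}-\sum_{j\ge1}\lambda^{j+1}\frac{n}{M_j}=\frac n3 .
\]

Suppose that $k\ge M_j$ and $i\in S$. The cluster of scale $j$ containing $i$ has more than $n/M_j\ge|V_k|$ voters, so it contains a voter outside $V_k$. By Lemma~\ref{lem:loss}(1), $\delta_k(i)\le4r2^{-j}$. Hence only rounds with $2\le k<M_j$ are counted by $N_j$, and $1+N_j\le M_j$. Lemma~\ref{lem:scales} now yields
\[
\Lambda\le2+24\sum_{j\ge1}2^{-j}\bigl(\ln3+j\ln2+(j+1)\ln\lambda\bigr)=2+24\ln(12\lambda^3).
\]
By \eqref{eq:ratio}, the distortion is at most $7+72\ln12+(216\ln2)\,d_V\le150\,d_V+186$. Finally, $d_V\le2d$ by Lemma~\ref{lem:cover}(2).
\end{proof}

\subsection{Low-Dimensional Candidates}
If only the candidates are low-dimensional, we bound $N_j$ by a packing argument on the eliminated candidates.

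\begin{proposition}\label{prop:cand-upper}
If $\M_C$ has doubling dimension at most $d$, then the distortion of STV is $O(d\log(2d))$.
\end{proposition}

\begin{proof}
Take $S=B$ and fix $j\ge1$. If round $k$ is counted by $N_j$, then some $i\in B$ supports $a_k$ while $w$ is active. Therefore
\[
\dist(x,a_k)\le\dist(x,i)+\dist(i,w)<(\Lambda+2)r.
\]
If rounds $k>k'$ are both counted, then $a_{k'}\in A_{k-1}$, and Lemma~\ref{lem:loss}(3) gives $\dist(a_k,a_{k'})>4r2^{-j}$. So a ball of radius at most $2r2^{-j}$ contains at most one of these candidates. By Lemma~\ref{lem:cover}(1),
\[
N_j\le2^{d\lceil j-1+\log(\Lambda+2)\rceil}\le2^{d(j+\log(\Lambda+2))}.
\]
Lemma~\ref{lem:scales} then gives $\Lambda\le2+(24\ln2)\bigl(1+2d+d\log(\Lambda+2)\bigr)$. As $d\ge1$, it follows that $\Lambda+2\le72\,d\log(\Lambda+2)$. Hence $\Lambda=O(d\log(2d))$, and \eqref{eq:ratio} completes the proof.
\end{proof}

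\section{The Lower Bounds}

We first describe an election and give two conditions on the distances that determine its winner. We then meet these conditions in two different spaces. Throughout, $h$ is an integer larger than a suitable absolute constant.

\subsection{The Voting Instance}\label{sec:instance}

\begin{definition}
A \emph{partition system of height $h$} is a nonempty finite set $Z$ of \emph{labels} with partitions $\mathcal P_0,\dots,\mathcal P_h$ of $Z$, such that $\mathcal P_j$ consists of $m_j$ cells of equal size, $m_h=1$, and $m_j\ge8m_{j+1}$ for $j<h$.
\end{definition}

The partitions need not refine one another. Fix such a system.

\medskip
\textit{The Candidates.} For $0\le j\le h$, the candidates of \emph{level} $j$ are the cells of $\mathcal P_j$. There are at most $2m_0$ candidates in all. Let $w$ be the candidate of level $h$, and let $x$ be any candidate of level $0$.

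\medskip
\textit{The Voters.} Let $K:=\lceil6\log h\rceil\le h$. A \emph{type} is a pair of integers $\tau=(p,s)$, its period and its start, and it has a weight $\alpha_\tau$. We use
\begin{itemize}
\item the \emph{periodic} types $(p,s)$ with $0\le s<p\le K$, of weight $2^{-p}$;
\item the \emph{late} types $(1,s)$ with $1\le s\le h$, of weight $2^{-K}\le h^{-6}$.
\end{itemize}
The set $\mathcal T$ of types has size $O(h)$, and
\begin{equation}\label{eq:weights}
\frac12\le\sum_{\tau}\alpha_\tau\le3,
\qquad
\sum_{\tau=(p,s)}\sqrt{\alpha_\tau}\,(p+s)^2\le\sum_{p\ge1}4p^32^{-p/2}+\frac{(h+1)^2}{h^2}=O(1).
\end{equation}
For each label $z$ and each type $\tau$ there are $2^K\alpha_\tau$ voters with that label and type. In particular, at most a $2\alpha_\tau$ fraction of the voters have type $\tau$.

The \emph{route} of $\tau=(p,s)$ is the set of levels
\[
J_\tau:=\bigl(\{s,s+p,s+2p,\dots\}\cap[0,h]\bigr)\cup\{h\}.
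\]
For $0\le j<h$, let $\nxt_\tau(j)$ be the smallest element of $J_\tau$ greater than $j$. Then
\begin{equation}\label{eq:next}
\nxt_\tau(j)\le\max\{j,s\}+p\le j+p+s .
\end{equation}
A voter with label $z$ and type $\tau$ has one \emph{own} candidate at each level $j\in J_\tau$, namely the cell of $\mathcal P_j$ that contains $z$. Note that $w$ is an own candidate of every voter.

\begin{lemma}\label{lem:winner}
Suppose that the voters and candidates are placed in a metric space so that the following hold for every voter, where $\tau$ denotes her type.
\begin{enumerate}
\item[(A)] Her distances to her own candidates increase strictly with the level.
\item[(B)] If a candidate $c$ of level $j$ is not her own, then her own candidate of level $\nxt_\tau(j)$ is strictly closer to her than $c$.
\end{enumerate}
Then $w$ is the unique winner of STV.
\end{lemma}

\begin{proof}
Suppose that, for some $t<h$, the active set consists of all candidates of levels above $t$ and a nonempty set of candidates of level $t$. This holds initially with $t=0$. We show that the next candidate to be eliminated has level $t$, and the lemma follows by induction.

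If an active candidate is not a voter's own, then (B) provides a closer candidate of level above $t$, which is active. So by (A), every voter supports her active own candidate of lowest level.

We measure support in units of $2^K|Z|$ voters. The voters of type $\tau$ whose labels lie in a given cell of level $j$ then amount to $\alpha_\tau/m_j$. For each $p$, at most one periodic type of period $p$ has $t$ on its route. Hence an active candidate of level $t$ has support at most
\[
\frac1{m_t}\Bigl(\sum_{p=1}^K2^{-p}+h2^{-K}\Bigr)<\frac2{m_t}.
\]

Now take a candidate $c$ of level $j=t+u$ with $u\ge1$. There is a type of weight at least $2^{-u-1}$ whose route contains $j$ but none of $t,\dots,j-1$. Indeed, if $u<K$, take the periodic type with $p=u+1$ and $s=j\bmod p$. If $u\ge K$, take the late type $(1,j)$. All voters of this type with labels in $c$ support $c$. So the support of $c$ is at least
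\[
\frac{2^{-u-1}}{m_j}\ge\frac{2^{-u-1}8^u}{m_t}\ge\frac2{m_t}.
\]
Thus $c$ has strictly more supporters than every active candidate of level $t$.
\end{proof}

\subsection{An Elementary Realization}\label{sec:elementary}
Our first realization shows that Proposition~\ref{prop:cand-upper} is tight. It also gives the lower bounds for general and for doubling metrics.

Let $h=L^2$ for an integer $L$. Take $Z=\{1,\dots,8\}^h$, and let $\mathcal P_j$ group the labels by their first $h-j$ symbols. Then $m_j=8^{h-j}$ and $|C|\le2\cdot8^h$. Put
\[
R(t):=(2+t/L)^2\quad(t\ge-L),\qquad Q:=\lfloor L/(K+1)\rfloor\ge h^{1/4}.
\]
The function $R$ is strictly increasing and convex, with $R(0)=4$ and $R(h)\ge h$. On $[0,h]$ its derivative is at most $\min\{4,R(t)/L\}$. Consequently, for $0\le j\le h$ and $1\le p\le K$,
\begin{equation}\label{eq:step}
R(j)-R(j-p-1)\le\min\{4(p+1),\,R(j)/Q\}.
\end{equation}

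Let $D:=\lceil\log|C|/\log Q\rceil=O(h/\log h)$. Assign distinct points $\zeta_c\in\{0,1/Q,\dots,1\}^D$ to the candidates. Then $\rho(c,c'):=\|\zeta_c-\zeta_{c'}\|_\infty$ lies in $[1/Q,1]$ for $c\ne c'$. For $c$ of level $j$ write $R_c:=R(j)$, and define
\begin{equation}\label{eq:cc}
\dist(c,c'):=|R_c-R_{c'}|+\min\{R_c,R_{c'}\}\,\rho(c,c').
\end{equation}

\begin{claim}\label{cl:dimension}
Formula \eqref{eq:cc} defines a metric on $C$ of doubling dimension $O(h/\log h)$.
\end{claim}

\begin{proof}
We check that $\dist(a,c)\le\dist(a,b)+\dist(b,c)$, where we may assume $R_a\le R_c$. If $R_b\ge R_a$, this follows from the triangle inequalities for $|\cdot|$ and $\rho$. If $R_b<R_a$, the right side is at least $(R_c-R_a)+2(R_a-R_b)+R_b\,\rho(a,c)$, which is at least $\dist(a,c)$ because $\rho\le1$.

Next, let $\iota(c):=(R_c,R_c\zeta_c)\in\R^{D+1}$. For $R_a\le R_c$, the identity $R_c\zeta_c-R_a\zeta_a=(R_c-R_a)\zeta_c+R_a(\zeta_c-\zeta_a)$ shows that
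\[
\|\iota(a)-\iota(c)\|_\infty\le\dist(a,c)\le3\|\iota(a)-\iota(c)\|_\infty .
\]
So a ball of radius $2r$ is mapped into a cube of side $4r$. Split this cube into $13^{D+1}$ equal subcubes. Candidates mapped into the same subcube are at distance less than $r$, so the doubling constant is at most $13^{D+1}$.
\end{proof}

For a voter $i$ of type $(p,s)$ and a candidate $c$ of level $j$, define
\begin{equation}\label{eq:vc}
\dist(i,c):=4(p+1)+
\begin{cases}
R(j-p-1)&\text{if $c$ is an own candidate of $i$},\\
R(\max\{j,s\})&\text{otherwise}.
\end{cases}
\end{equation}

\begin{claim}\label{cl:metric}
The distances \eqref{eq:cc} and \eqref{eq:vc} extend to a metric on $V\cup C$. Moreover, $\dist(i,c)\ge R_c$ for every voter $i$ and candidate $c$.
\end{claim}

\begin{proof}
Fix a voter $i$ of type $(p,s)$. Her own candidates have level at least $s$. So by \eqref{eq:step} we can write, for every $c$,
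\[
\dist(i,c)=4(p+1)+\max\{R_c,R(s)\}-\beta_c,\qquad0\le\beta_c\le\min\{4(p+1),R_c/Q\}.
\]
This gives $\dist(i,c)\ge R_c$, and hence
\begin{equation}\label{eq:short1}
\dist(c,c')\le\max\{R_c,R_{c'}\}\le\dist(i,c)+\dist(i,c').
\end{equation}
Write $y^+:=\max\{y,0\}$. For $c\ne c'$, since $R_c=\min\{R_c,R_{c'}\}+(R_c-R_{c'})^+$, we also have
\begin{equation}\label{eq:short2}
\begin{split}
\dist(i,c')-\dist(i,c)&\le(R_{c'}-R_c)^++R_c/Q\\
&\le|R_c-R_{c'}|+\min\{R_c,R_{c'}\}/Q\le\dist(c,c').
\end{split}
\end{equation}

Consider the graph on $V\cup C$ whose edges have the positive lengths \eqref{eq:cc} and \eqref{eq:vc}. By \eqref{eq:short1}, the interior voters of a path can be skipped without making it longer. By Claim~\ref{cl:dimension} and \eqref{eq:short2}, a path that ends at a candidate can then be replaced by a single edge that is no longer. So the shortest-path metric of the graph agrees with all the prescribed distances.
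\end{proof}

\begin{claim}\label{cl:cost}
In this metric, $w$ is the unique winner of STV and $\SC(w)/\SC(x)=\Omega(h)$.
\end{claim}

\begin{proof}
Condition (A) holds because $R$ is strictly increasing. Condition (B) holds because $\nxt_\tau(j)-p-1<\max\{j,s\}$ by \eqref{eq:next}. So Lemma~\ref{lem:winner} applies. Every voter is at distance at least $R(h)\ge h$ from $w$. A voter of type $(p,s)$ is at distance at most $4(p+1)+R(s)\le4(p+s)+8$ from $x$. By \eqref{eq:weights}, $\SC(x)=O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:candidates}]
The upper bound follows from Proposition~\ref{prop:cand-upper} and \eqref{eq:logm}.

By Claims~\ref{cl:dimension}--\ref{cl:cost}, there are absolute constants $\kappa\ge1$ and $h_0\ge2\kappa$ with the following property. For every square $h\ge h_0$ there is an instance with distortion $\Omega(h)$ and at most $2^{\kappa h}$ candidates, in which $\M_C$ has doubling dimension at most $\kappa h/\log h$.

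Let $H:=\min\{d\log(2d),\log m\}/(2\kappa)$. If $H<4h_0$, the trivial lower bound of $1$ suffices. Otherwise choose a square $h\in[H/4,H]$, so that $2^{\kappa h}\le m$. It remains to check that $\kappa h/\log h\le d$. This is clear if $\kappa h\le d$. If $\kappa h>d$, then $\log(2d)\le2\log h$, and so $\kappa h\le d\log(2d)/2\le d\log h$.
\end{proof}

\begin{remark}
This instance has $2^{O(h)}$ voters and candidates, so the whole space has doubling dimension $O(h)$. It therefore already proves the lower bounds of Corollary~\ref{cor:tight} for general and for doubling metrics. Only the Euclidean case needs the next subsection.
\end{remark}

\subsection{The Euclidean Realization}
Here we need a partition system in which membership in a cell is detected by an inner product, with a margin that does not shrink as $h$ grows. Below, $\|\cdot\|$ is the Euclidean norm.

\begin{lemma}\label{lem:margin}
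There is a partition system of height $h$ with $m_0=2^{O(h)}$, together with vectors $\phi(z)$ for the labels and $\psi(c)$ for the cells, in a Euclidean space of dimension $O(h)$, such that $\|\phi(z)\|=O(1)$, $\|\psi(c)\|\le1$, and
\[
\langle\phi(z),\psi(c)\rangle=0\ \text{ if }z\in c,\qquad\langle\phi(z),\psi(c)\rangle\ge1\ \text{ if }z\notin c .
\]
\end{lemma}

The proof uses the following result, which comes from the tower of function fields defined by $X_{i+1}^\ell+X_{i+1}=X_i^\ell/(X_i^{\ell-1}+1)$.

\begin{proposition}[Garcia and Stichtenoth \cite{GS96}]\label{prop:GS}
For every prime power $\ell$ and every integer $\nu\ge1$, there is a function field of one variable, with full constant field $\F_{\ell^2}$, that has genus at most $\ell^\nu$ and more than $(\ell-1)\ell^\nu$ rational places.
\end{proposition}

We also need some textbook facts \cite[Chapter 1]{Sti09}. Let $P_\infty$ be a rational place of a function field of genus $g$ over $\F_q$. Let $\mathcal L(t)$ be the $\F_q$-vector space of functions that have pole order at most $t$ at $P_\infty$ and no other pole. By the Riemann--Roch theorem,
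\begin{equation}\label{eq:RR}
\dim\mathcal L(t)=t+1-g\qquad\text{for }t\ge2g-1 .
\end{equation}
A nonzero element of $\mathcal L(t)$ vanishes at no more than $t$ rational places. Pole orders add under multiplication. Evaluation at a rational place $P\ne P_\infty$ takes values in $\F_q$ and respects sums and products.

\begin{proof}[Proof of Lemma~\ref{lem:margin}]
Let $q:=17^2$, and let $G$ be the power of $17$ with $h\le G<17h$. Proposition~\ref{prop:GS} gives a function field over $\F_q$ of genus $g\le G$, a rational place $P_\infty$, and a set $\mathcal X$ of $N:=16G$ other rational places.

\textit{The Partitions.} Let $Z:=\mathcal L(5G)\times\mathcal L(5G)$. For $0\le j<h$ we have $3G-j>2g$. So by \eqref{eq:RR} there is a function $f_j\in\mathcal L(3G-j)$ with pole order exactly $3G-j$. Consider the linear map
\[
\pi_j:Z\to\mathcal L(8G),\qquad\pi_j(a,b):=a+f_jb .
\]
Let $\mathcal P_j$ be the partition of $Z$ into the nonempty fibers of $\pi_j$, and let $\mathcal P_h:=\{Z\}$. The fibers are cosets of the kernel, so they have equal size.

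For $b\in\mathcal L(5G)$, the product $f_jb$ lies in $\mathcal L(5G)$ exactly when $b\in\mathcal L(2G+j)$. Hence $\ker\pi_j=\{(-f_jb,b):b\in\mathcal L(2G+j)\}$. By \eqref{eq:RR}, the rank of $\pi_j$ is
\[
2(5G+1-g)-(2G+j+1-g)=8G+1-g-j .
\]
Thus $m_j=q^{8G+1-g-j}$ for $j<h$. This is a partition system with $m_0=2^{O(h)}$.

\textit{The Vectors.} Use an orthonormal basis $e_{P,\xi,\eta}$ indexed by $\mathcal X\times\F_q\times\F_q$. The dimension is $Nq^2=O(h)$. For a label $(a,b)$ and a cell $c=\pi_j^{-1}(y)$, define
\[
\phi(a,b):=\frac{2q}{\sqrt N}\sum_{P\in\mathcal X}e_{P,a(P),b(P)},
\qquad
\psi(c):=\frac1{q\sqrt N}\sum_{\substack{(P,\xi,\eta):\\ \xi+f_j(P)\eta\ne y(P)}}e_{P,\xi,\eta}.
\]
For the single cell of $\mathcal P_h$, put $\psi(Z):=0$. Then $\|\phi(a,b)\|=2q$ and $\|\psi(c)\|\le1$. For $c=\pi_j^{-1}(y)$,
\[
\langle\phi(a,b),\psi(c)\rangle=\frac2N\,\bigl|\{P\in\mathcal X:(a+f_jb-y)(P)\ne0\}\bigr| .
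\]
This is $0$ if $(a,b)\in c$. Otherwise $a+f_jb-y$ is a nonzero element of $\mathcal L(8G)$. It then vanishes at no more than $8G=N/2$ places of $\mathcal X$, so the inner product is at least $1$.
\end{proof}

\textit{The Embedding.} Consider the election of Section~\ref{sec:instance} for this partition system. To the space of Lemma~\ref{lem:margin} we add a basis vector $e_\tau$ for each type $\tau$, and one last coordinate. The dimension is still $O(h)$. For a level $j$, let
\[
\chi_j:=\sum_{\tau:\,j\notin J_\tau}\sqrt{\alpha_\tau}\,e_\tau .
\]
By \eqref{eq:weights}, $\|\chi_j\|^2\le3$. We place a candidate $c$ of level $j$ at the point
\[
(j+1)\Bigl(\psi(c),\ \chi_j,\ \sqrt{4-\|\psi(c)\|^2-\|\chi_j\|^2}\Bigr),
\]
which has norm $2(j+1)$. We place a voter $i$ with label $z$ and type $\tau=(p,s)$ at the point
\[
v_i:=-7(p+s)^2\bigl(\phi(z),\ \alpha_\tau^{-1/2}e_\tau,\ 0\bigr).
\]
Expanding the square gives
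\begin{equation}\label{eq:square}
\dist(i,c)^2=\|v_i\|^2+4(j+1)^2+14(j+1)(p+s)^2\,\gamma(i,c),
\end{equation}
where $\gamma(i,c):=\langle\phi(z),\psi(c)\rangle+\mathbf 1\{j\notin J_\tau\}$. By Lemma~\ref{lem:margin}, $\gamma(i,c)=0$ if $c$ is an own candidate of $i$, and $\gamma(i,c)\ge1$ otherwise.

\begin{claim}\label{cl:ewinner}
In this embedding, $w$ is the unique winner of STV.
\end{claim}

\begin{proof}
We verify the conditions of Lemma~\ref{lem:winner}. Condition (A) is immediate from \eqref{eq:square}. For (B), let $j':=\nxt_\tau(j)$. By \eqref{eq:next}, $j'\le j+p+s$, so
\[
4(j'+1)^2-4(j+1)^2\le8(j+1)(p+s)+4(p+s)^2<14(j+1)(p+s)^2 .
\]
By \eqref{eq:square}, the voter's own candidate of level $j'$ is strictly closer than every candidate of level $j$ that is not her own.
\end{proof}

\begin{claim}\label{cl:ecost}
In this embedding, $\SC(w)/\SC(x)=\Omega(h)$.
\end{claim}

\begin{proof}
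By \eqref{eq:square}, every voter is at distance at least $2(h+1)$ from $w$. A voter $i$ of type $\tau=(p,s)$ has $\dist(i,x)\le2+\|v_i\|=O\bigl((p+s)^2\alpha_\tau^{-1/2}\bigr)$. There are at most $2\alpha_\tau n$ such voters, so \eqref{eq:weights} gives $\SC(x)=O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
For some absolute constant $\kappa$, the instance above has dimension at most $\kappa h$ and at most $2^{\kappa h}$ candidates. Take $h:=\lfloor\min\{d,\log m\}/\kappa\rfloor$ and apply Claims~\ref{cl:ewinner} and~\ref{cl:ecost}. If this $h$ is too small for the construction, then $\min\{d,\log m\}=O(1)$, and an instance with a single candidate suffices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
The upper bounds follow from Theorem~\ref{thm:upper}, Lemma~\ref{lem:cover}(3), and \eqref{eq:logm}. The Euclidean lower bound is Theorem~\ref{thm:euclid}. For doubling dimension at most $d$, apply that theorem in dimension $\lfloor d/\log5\rfloor$ and use Lemma~\ref{lem:cover}(3); the case $d<\log5$ is trivial. For general metrics, apply it in dimension $\lceil\log m\rceil$.
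\end{proof}

\end{document}
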